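\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\hu}{\mathcal H^1}
\newcommand{\hn}{\mathcal H^{N-1}}
\newcommand{\as}{\mathcal A}
\newcommand{\gs}{\mathcal G}
\newcommand{\rs}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Es}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\np}{\nabla^\perp}
\newcommand{\Db}{\overline{\partial_D\Omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

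\title[The sharp Irwin formula]{The sharp Irwin formula for crack initiation\\ in anti-plane elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chambolle, Giacomini and Ponsiglione proved that small cracks with a bounded number of components cannot lower the Griffith energy of a planar body whose singularities are weak. They left open the exact toughness threshold when the singularities are critical. We determine it in anti-plane elasticity, for energies which are quadratic and isotropic at large strains.

The body may contain any compact crack with finitely many components, and the new crack may be any set of small length. If the singularities on the Dirichlet boundary are weak, the threshold is the maximum over $x$ of
$$
\lim_{r\to0}\frac1r\int_{B_r(x)\cap\Om}f(y,\nabla u)\,dy .
$$
At a smooth endpoint of the Dirichlet boundary this formula is false: for the Dirichlet integral we prove that the density has to be multiplied there by a universal constant $c_*$, with $1.32<c_*\le2$. We also obtain the sharp formula along smooth crack fronts in every dimension, and we identify the only time at which a crack can appear progressively under proportional loading.
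\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

In Griffith's theory a crack extends when the bulk energy released per unit of new length reaches the toughness $k$ of the material. For the straight prolongation of a straight crack, Irwin's formula computes this rate from the singularity of the displacement at the tip. In the variational model of Francfort and Marigo \cite{FM} nothing is prescribed about the new crack: it can kink, branch, or consist of infinitely many pieces away from the old one. The relevant rate is then the largest one among all small sets, and our purpose is to compute it.

The starting point is the main theorem of Chambolle, Giacomini and Ponsiglione \cite[Theorem 1.1]{CGP}. They consider a planar body with a strictly convex energy of $p$-growth, whose elastic solution satisfies
\begin{equation}\label{cgp}
\int_{B_r\cap\Om}|\nabla u|^p\,dx\le Cr^\alpha\qquad\text{for all discs }B_r,
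\end{equation}
with $\alpha>1$. They prove that every sufficiently short crack with at most $m$ components increases the total energy. In the critical case $\alpha=1$, which is that of a crack tip, they observe that the conclusion survives for small singularities and fails for large ones. They leave open the problem of closing the gap by a sharp formula of Irwin type. We solve this problem for $p=2$, in the following setting.

Let $\Om\subset\R^2$ be a bounded connected Lipschitz open set. Let $\partial_D\Om\subseteq\partial\Om$ be relatively open and such that $\partial_N\Om:=\partial\Om\setminus\partial_D\Om$ has finitely many components. In order to include crack tips we allow a pre-existing crack $K$, which is any compact subset of $\Omb$ with finitely many components. It may be empty, and it may have infinite length or positive area. We put $F:=K\cup\partial_N\Om$. Since points are removable, we assume that no component of $F$ is a point.

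The energy density is a Carath\'eodory function $f:\Om\times\R^2\to[0,+\infty)$, of class $C^1$ in the second variable, with $f(x,0)=0$ and
\begin{equation}\label{hypf}
\xi\mapsto f(x,\xi)-\lambda|\xi|^2\ \text{ convex},\qquad |\partial f(x,\xi)-2\mu(x)\xi|\le\Lambda .
\end{equation}
Here $\lambda,\Lambda>0$, $\partial f=\partial_\xi f$, and $\mu:\Omb\to(0,+\infty)$ is Dini continuous. The model case is $f=\mu(x)|\xi|^2$. One may add to it, for instance, $c(x)(\sqrt{1+|\xi|^2}-1)$ with $c\ge0$ bounded and measurable.

Given $\psi\in H^1(\Om)\cap L^\infty(\Om)$, the \emph{elastic solution} $u$ is a bounded minimizer of $\int_{\Om\setminus K}f(x,\nabla u)\,dx$ among the functions of $H^1(\Om\setminus K)$ equal to $\psi$ on $\partial_D\Om\setminus K$. Gradients of displacements are extended by zero on $K$ and outside $\Om$. The strength of the singularity of $u$ at $x\in\Omb$ is measured by
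\begin{equation}\label{theta}
\theta(x):=\limsup_{r\to0}\frac1r\int_{B_r(x)\cap\Om}f(y,\nabla u)\,dy .
\end{equation}

For an open set $O$, let $X(O)$ be the space of functions $\vp\in L^\infty(O)\cap SBV_{\rm loc}(O)$ with $\nabla\vp\in L^2(O)$ whose jump set has finite length $\ell(\vp):=\hu(J_\vp)$. We refer to \cite{AFP} for $SBV$ functions. Let
$$
\as:=\{\vp\in X(\R^2\setminus F):\ \vp=0\text{ a.e. outside }\Om\}.
$$
For $\vp\in\as$, the set $J_\vp$ includes the part of $\partial_D\Om\setminus K$ where $u-\vp$ violates the boundary condition. The bulk energy in the presence of a new crack $\Gamma\subseteq\Omb$ is
$$
W(\Gamma):=\inf\Big\{\int_\Om f(x,\nabla u-\nabla\vp)\,dx:\ \vp\in\as,\ \hu(J_\vp\setminus\Gamma)=0\Big\}.
$$
If $\Gamma$ is closed and has finite length, this is the usual minimum in $H^1(\Om\setminus(K\cup\Gamma))$, by truncation and \cite[Proposition 4.4]{AFP}. The largest energy that a crack of length $l$ can release is
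$$
\rs(l):=\sup\{W(\emptyset)-W(\Gamma):\ \Gamma\subseteq\Omb,\ \hu(\Gamma)\le l\}.
$$

\begin{theorem}\label{main}
Assume \eqref{hypf}, and assume that
\begin{equation}\label{weak}
\lim_{y\to x,\ r\to0}\ \frac1r\int_{B_r(y)}|\nabla u|^2=0\qquad\text{for every }x\in\Db .
\end{equation}
Then \eqref{theta} is a finite limit, $\{\theta\ge\eps\}$ is a finite subset of $K\cap\Om$ for every $\eps>0$, and the following limit exists and satisfies
\begin{equation}\label{irwin}
G:=\lim_{l\to0^+}\frac{\rs(l)}l=\max_{\Omb}\theta .
\end{equation}
In particular, if $k>G$ there is $l^*>0$ such that
\begin{equation}\label{locmin}
W(\emptyset)<W(\Gamma)+k\hu(\Gamma)\qquad\text{whenever }0<\hu(\Gamma)<l^* .
\end{equation}
If $k<G$, the opposite strict inequality holds for a segment of any sufficiently small length.
\end{theorem}

Condition \eqref{cgp} with $\alpha>1$ implies \eqref{weak} and $G=0$. So, for the energies \eqref{hypf}, the theorem of \cite{CGP} is recovered with $l^*$ independent of $m$.

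Assumption \eqref{weak} leaves out a second classical critical singularity, which is present even when $K=\emptyset$. It occurs at a point of a smooth boundary where the Dirichlet condition turns into the Neumann one. Let $Z:=\Db\cap\partial_N\Om$ be the finite set of such points. The rate $\theta(x)$ is attained at $x\in Z$ by debonding the body along $\partial_D\Om$, but an oblique crack does better.

\begin{theorem}\label{junction}
There is a universal constant $c_*$, with $1.32<c_*\le2$, having the following property. Let $f=|\xi|^2$ and $K\cap\Db=\emptyset$, and let $\partial\Om$ and $\psi$ be of class $C^{1,\gamma}$ near $\Db$ for some $\gamma\in(0,1)$. Then
$$
G:=\lim_{l\to0^+}\frac{\rs(l)}l=\max\Big\{\max_K\theta,\ c_*\max_Z\theta\Big\},
$$
where the maximum over the empty set is zero. Hence \eqref{locmin} holds for some $l^*>0$ if $k>G$, and for no $l^*>0$ if $k<G$.
\end{theorem}

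Thus \eqref{irwin} is false without \eqref{weak}. The constant $c_*$ is defined by a variational problem in the half-plane, and we do not know its exact value. Let us also point out that \cite{CGP} covers all $p>1$, measurable coefficients and planar elasticity. We do not compute the threshold in that generality, and we do not discuss the case $k=G$.

Several earlier results are close to ours. For a straight half-line, the exact square root field and the Dirichlet integral, the upper bound in \eqref{irwin} is contained in the global minimality of the cracktip. This is due to Bonnet and David \cite{BD}. A short proof based on regularity theory is given in \cite{DDF}, and by \cite{CP} there is no proof by calibration. We use neither this minimality nor any regularity theory for optimal cracks.

For connected non-smooth cracks, Chambolle and Lemenant \cite{CL} defined the stress intensity factor at points of density $1/2$, by means of Bonnet's monotonicity formula \cite{B}. Labourie, Lemenant and Nahon \cite{LLN} recently found a monotonicity formula in planar elasticity, and described the blow-ups with no density assumption. Section~\ref{secdensity} follows these works. In planar elasticity, the energy release rate within topologically constrained classes of cracks was characterized by a limit variational problem in \cite{CFM,BCL}. Local minimality among $SBV$ competitors, in the absence of critical singularities, is proved in \cite[Appendix A]{CGP} and in \cite{BFG}. The new point in Theorems~\ref{main} and~\ref{junction} is the exact value of the rate, with no regularity for the old crack and no constraint on the new one.

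As in \cite{CGP} we work with the stress, which we split into a part localized at finitely many tips and a part with small singularities. Any estimate with the right scaling suffices for the second part. The first is treated in two steps. We translate the components of a polygonal crack until they touch the old crack, one another, or the region where the load is applied. The maximum principle allows us to do this without decreasing the released energy. Then we let the attached part grow from the old crack, and we bound the release rate at the moving tip by the monotonicity formula.

The first step is a version of Earnshaw's principle in electrostatics. Infinitesimal translations of a separated piece of crack, combined with the Hodge decomposition, are the key to Deangelis' solution of the Mumford--Shah conjecture \cite{D} (see also \cite{O} for that result). Here we use finite translations, for cracks that are not minimizers.

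Section~\ref{secdual} contains the dual formulation and two non-sharp estimates, and Section~\ref{secdensity} studies the density $\theta$. The sharp estimate is proved in Section~\ref{secsharp}. Theorems~\ref{main} and~\ref{junction} are proved in Sections~\ref{secmain} and~\ref{secjunction}, and Section~\ref{secinit} applies them to quasistatic evolutions. Appendix~\ref{appN} treats smooth crack fronts in $\R^N$, and Appendix~\ref{apppot} constructs the stress potentials.

\section{The dual problem and two preliminary estimates}\label{secdual}

We identify $\R^2$ with $\mathbb C$, and we write $O^c:=\R^2\setminus O$, $\R_-:=(-\infty,0]$ and $\np:=(-\partial_2,\partial_1)$. The square root is the principal one, so that $\np\re\sqrt z=\nabla\im\sqrt z$. The symbol $\|\cdot\|$ denotes an $L^2$ norm. Sobolev functions are identified with their quasi-continuous representatives, and ``q.e.'' means up to a set of zero capacity. The space $H^1_0(O)$ consists of the functions of $H^1(\R^2)$ that vanish q.e. on $O^c$.

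By \eqref{hypf},
\begin{equation}\label{breg}
b(x,\xi_0,\xi):=f(x,\xi_0-\xi)-f(x,\xi_0)+\partial f(x,\xi_0)\cdot\xi\ \ge\ \max\{\lambda|\xi|^2,\ \mu(x)|\xi|^2-2\Lambda|\xi|\}.
\end{equation}
We normalize the stress as $\sigma:=\frac12\partial f(x,\nabla u)=\mu\nabla u+O(1)$, and set $\sigma=0$ outside $\Om$. The energy released by $\vp\in\as$ is
\begin{equation}\label{release}
W(\emptyset)-\int_\Om f(x,\nabla u-\nabla\vp)=2\int_\Om\sigma\cdot\nabla\vp-\int_\Om b(x,\nabla u,\nabla\vp).
\end{equation}

Let $\Ss(F)$ be the space of fields $\tau\in L^2(\Om;\R^2)$ that vanish a.e. on $F$ and satisfy $\int\tau\cdot\nabla\vp=0$ for all $\vp\in H^1_{\rm loc}(F^c)$ with $\nabla\vp\in L^2$ and $\vp=0$ outside $\Om$. The Euler equation and a truncation give $\sigma\in\Ss(F)$. The next lemma is a variant of the classical construction of harmonic conjugates (compare \cite{DMT}), and is proved in Appendix~\ref{apppot}.

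\begin{lemma}\label{potential}
Let $\tau\in\Ss(F)$.
\begin{itemize}
\item[(a)] In every disc $B\subseteq\Om$ we have $\tau=\np w$, where $w\in H^1(B)$ is q.e. constant on each continuum contained in $F\cap B$.
\item[(b)] In $\Om$ we have $\tau=\np v+\zeta$, where $v\in H^1(\Om)$ vanishes q.e. on $F$, and $\zeta\in C_c^\infty(F^c;\R^2)$ satisfies $\Div\zeta=0$ in $\Om$.
\end{itemize}
\end{lemma}

For a function $v$ of class $H^1$ we put
$$
D_v(y,r):=r^{-1/2}\|\nabla v\|_{L^2(B_r(y))},\qquad d_v(x):=\limsup_{y\to x,\ r\to0}D_v(y,r),\qquad M_v(\rho):=\sup_{y,\ r\le\rho}D_v(y,r).
$$
If $v$ is defined only in $\Om$, discs are intersected with $\Om$. The function $d_v$ is upper semicontinuous, and subadditive in $v$. Since $v\in L^q_{\rm loc}$ for all $q<\infty$, we have $d_{\chi v}\le|\chi|d_v$ for Lipschitz $\chi$, wherever $d_v$ is finite. If $v$ has compact support, then $M_v(\rho)\to\max d_v$ as $\rho\to0$.

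For $v\in H^1_0(O)$, let $[v]_O$ be the infimum of the constants $A\ge 0$ such that
\begin{equation}\label{basic}
\Big|\int_O\np v\cdot\nabla\vp\Big|\le A\,\ell(\vp)^{1/2}\|\nabla\vp\|_{L^2(O)}
\end{equation}
for all $\vp\in X(O)$ with $\ell(\vp)$ small enough, the smallness depending on $v$, $O$ and $A$. This quantity is subadditive in $v$. We first bound it with a non-optimal constant.

We use the density theorem of Cortesani and Toader \cite{CT} in the following form. Let $O'$ be a bounded polygonal Lipschitz open set and let $\vp\in X(O')$. Then there are finite unions of segments $\Gamma_j$ and functions $\vp_j\in W^{2,\infty}(O'\setminus\Gamma_j)$ such that $\nabla\vp_j\to\nabla\vp$ in $L^2(O')$ and $\limsup_j\hu(\Gamma_j)\le\ell(\vp)$.

\begin{lemma}\label{rough}
There is an absolute constant $C_0$ with the following property. Let $O$ be an open set such that no component of $O^c$ is a point. Let $v\in H^1_0(O)$ have bounded support and $M_v(\rho)<\infty$. Then \eqref{basic} holds with $A=C_0M_v(\rho)$ whenever $\ell(\vp)<\rho/C_0$. In particular $[v]_O\le C_0\max d_v$.
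\end{lemma}

\begin{proof}
Put $M:=M_v(\rho)$. By Morrey's lemma $v$ is continuous, and its oscillation on a disc of radius $r\le\rho/4$ is at most $CM\sqrt r$. The set $O^c$ has positive capacity near each of its points, so $v=0$ everywhere on $O^c$. Replacing $v$ by $(v-\eps)^+-(v+\eps)^-$ and letting $\eps\to0$ at the end, we may assume that $\supp v\subset O'\Subset O$ with $O'$ polygonal and Lipschitz. By density it suffices to treat $\vp\in W^{2,\infty}(O'\setminus\Gamma)$, where $\Gamma$ is a finite union of segments of total length $l<\rho/C_0$.

We use the ball construction of \cite{J,S}. Two intersecting closed discs lie in a disc whose radius is the sum of their radii. So $\Gamma$ is covered by finitely many disjoint closed discs of total radius at most $l$. Let every radius grow according to $\dot r=r$, and merge discs whenever they touch. We get families $\mathcal B(t)$, $0\le t\le1$, of disjoint discs with increasing union and total radius at most $el$. The annuli swept in this process are disjoint, hence
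$$
\int_0^1\sum_{B\in\mathcal B(t)}r_B\int_{\partial B\cap O'}|\nabla\vp|^2\,d\hu\,dt\le\|\nabla\vp\|^2 .
$$
Fix $t>0$ for which the sum is at most $\|\nabla\vp\|^2$. Integrating by parts outside the discs, we find
$$
\Big|\int\np v\cdot\nabla\vp\Big|\le\sum_B\int_B|\nabla v||\nabla\vp|+\sum_B\Big|\int_{\partial B}v\,\partial_\tau\vp\,d\hu\Big| .
$$
The first sum is at most $M\sqrt{el}\,\|\nabla\vp\|$. If $v$ has a zero on $\partial B$, then $|v|\le CM\sqrt{r_B}$ there. Otherwise $\partial B\subset O'$, and we may subtract from $v$ one of its values on $\partial B$ without changing the integral. In both cases the boundary term is at most $CMr_B\|\nabla\vp\|_{L^2(\partial B\cap O')}$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

The second estimate deals with bounded fields, which need not have a potential. It is a truncation argument in the spirit of \cite{DCL}. We state it in $\R^N$, with $\ell(\vp):=\hn(J_\vp)$.

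\begin{lemma}\label{trunc}
Let $O\subset\R^N$, $N\ge2$, be a connected finite union of bounded Lipschitz domains. There are $C,\kappa>0$ with the following property. If $\vp\in X(O)$, $\|\nabla\vp\|=1$, $0<l\le1$ and $\ell(\vp)\le l$, then some truncation $\bar\vp=\min\{\max\{\vp,t_1\},t_2\}$ satisfies
$$
|D^s\bar\vp|(O)+\|\nabla\vp-\nabla\bar\vp\|_{L^1(O)}\le Cl^{\frac12+\kappa}.
$$
\end{lemma}

\begin{proof}
We may assume that $0$ is a median of $\vp$. Let $m(t):=|\{|\vp|>t\}|$. The Sobolev--Poincar\'e inequality in $BV$, applied to $\min\{(\pm\vp-t)^+,t\}$, gives
$$
t\,m(2t)^{\frac{N-1}N}\le C\big(m(t)^{1/2}+tl\big).
$$
Take $s_j:=2^jl^{-\frac{N-1}{2N}}$. Then $m(s_j)\le C_jl^{\gamma_j}$, where $\gamma_0=0$ and $\gamma_{j+1}=\min\{\frac12+\frac{N\gamma_j}{2(N-1)},\frac N{N-1}\}$. As long as $\gamma_j\le1$ we have $\gamma_{j+1}\ge\gamma_j+\frac1{2(N-1)}$, so $\gamma_j>1$ for some $j=j(N)$. Truncate $\vp$ at $\pm s_j$. The two terms in the statement are bounded by $2s_jl$ and $m(s_j)^{1/2}$.
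\end{proof}

As a consequence, if $\zeta$ is as in Lemma~\ref{potential}(b), then
\begin{equation}\label{zeta}
\Big|\int_\Om\zeta\cdot\nabla\vp\Big|\le C\ell(\vp)^{\frac12+\kappa}\|\nabla\vp\|\qquad\text{for }\vp\in\as,\ \ell(\vp)\le1 .
\end{equation}
Indeed, only finitely many components $U$ of $F^c$ meet $\supp\zeta$. For each of them apply Lemma~\ref{trunc} in a connected Lipschitz open set $O$ with $U\cap\supp\zeta\subset O\Subset U$. Since $\bar\vp$ is constant outside $\Om$ and $\int_O\Div\zeta=0$, we have $\int_O\bar\vp\Div\zeta=0$. Hence $|\int_O\zeta\cdot\nabla\bar\vp|\le\|\zeta\|_\infty|D^s\bar\vp|(O)$, and \eqref{zeta} follows.

\section{The energy density away from the Dirichlet boundary}\label{secdensity}

A closed set $E$ is \emph{anchored} in a disc $B$ if $E\cup B^c$ is connected. It is then anchored in every disc $B'\subseteq B$. If $w\in H^1(B)$ vanishes q.e. on $E$, its \emph{harmonic replacement} in $B'$ is the function $h\in w+H^1_0(B'\setminus E)$ that is harmonic in $B'\setminus E$.

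Let $x\in\Omb\setminus\Db$ and $E:=K\cup\Om^c$. If $B$ is a small disc centered at $x$, it contains no component of $E$, so $E$ is anchored in $B$. Moreover $\sigma=\np v$ in $B$, with $v\in H^1(B)$ vanishing q.e. on $E$. For $x\in F$ we take the function of Lemma~\ref{potential}(b), extended by zero outside $\Om$. For $x\notin F$ we take $B$ disjoint from $E$. This section is devoted to the following description of $v$.

\begin{proposition}\label{density}
In this situation the following facts hold.
\begin{itemize}
\item[(i)] $d_v(x)=\lim_{r\to0}D_v(x,r)<\infty$. Moreover \eqref{theta} is a limit, and $\theta(x)=d_v(x)^2/\mu(x)$.
\item[(ii)] If $h_\rho$ is the harmonic replacement of $v$ in $B_\rho(x)$, then $\sup_{B_{\rho/2}(x)}d_{v-h_\rho}\to0$ as $\rho\to0$.
\item[(iii)] Let $d_v(x)>0$. Then $x\in K\cap\Om$, and every sequence $r_j\to0$ has a subsequence such that
$$
r_j^{-1/2}v(x+r_jz)\to V(z)=a\re\sqrt{e^{-i\beta}z}\qquad\text{strongly in }H^1_{\rm loc}(\R^2),
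$$
for some $a,\beta\in\R$ with $\frac\pi2a^2=d_v(x)^2$.
\item[(iv)] $d_v(y)\to0$ as $y\to x$, $y\ne x$.
\end{itemize}
\end{proposition}

A quasi-continuous $H^1$ function is absolutely continuous on almost every circle with a given center, and almost every such circle avoids a given set of zero capacity. So if $w$ vanishes q.e. on $E$, then for almost every $r$ such that $\partial B_r$ meets $E$ we have Wirtinger's inequality
\begin{equation}\label{wirt}
\int_{\partial B_r}w^2\le4r^2\int_{\partial B_r}|\partial_\tau w|^2 .
\end{equation}
Among functions with a zero on the circle, equality holds only for multiples of $\cos\frac{\vartheta-\beta}2$, $|\vartheta-\beta|\le\pi$. The first lemma is Bonnet's monotonicity formula \cite{B} in its dual form; see \cite{CL,LLN}.

\begin{lemma}\label{mono}
Let $E$ be anchored in $B_R(y)$. Let $h\in H^1(B_R(y))$ vanish q.e. on $E$ and be harmonic outside $E$. Then $D_h(y,\cdot)$ is nondecreasing on $(0,R]$.
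\end{lemma}

\begin{proof}
Let $e(r):=\int_{B_r(y)}|\nabla h|^2$. Testing the equation with $h$ times a radial cut-off gives $e(r)=\int_{\partial B_r}h\,\partial_rh$ for a.e. $r$. Therefore
\begin{equation}\label{bonnet}
re'(r)-e(r)=r\int_{\partial B_r}\Big(\partial_rh-\frac h{2r}\Big)^2+r\int_{\partial B_r}\Big(|\partial_\tau h|^2-\frac{h^2}{4r^2}\Big).
\end{equation}
If $\dist(y,E)<r<R$ the circle meets $E$, and the right-hand side is nonnegative by \eqref{wirt}. For $r\le\dist(y,E)$ even $e(r)/r^2$ is nondecreasing, because $|\nabla h|^2$ is subharmonic.
\end{proof}

Harmonic replacement does not increase the energy. So if $h$ is the replacement of $w$ in $B_r(y)$, the lemma gives
\begin{equation}\label{step}
D_w(y,s)\le D_w(y,r)+\sqrt2\,D_{w-h}(y,r)\qquad\text{for }r/2\le s\le r .
\end{equation}

\begin{lemma}\label{source}
Let $O$ be a bounded open set with connected complement. If $w\in H^1_0(O)$ and $\Delta w=\Div\eta$ in $O$, with $\eta\in L^6(O;\R^2)$, then $M_w(1)\le C(O)\|\eta\|_{L^6}$.
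\end{lemma}

\begin{proof}
The set $O^c$ is anchored in every disc. The replacement $h$ of $w$ in $B_r(y)$ satisfies $\|\nabla(w-h)\|\le\|\eta\|_{L^2(B_r(y)\cap O)}$, so $D_{w-h}(y,r)\le Cr^{1/6}\|\eta\|_{L^6}$. Iterate \eqref{step}, starting from $D_w(y,1)\le\|\eta\|_{L^2}$.
\end{proof}

\begin{lemma}\label{zeros}
Let $v_j\rightharpoonup V$ and $w_j\rightharpoonup w$ in $H^1(B_R)$. Suppose that $v_j$ and $w_j$ vanish q.e. on a set $E_j$ that meets $\partial B_s$ for all $s<R$. Then $V$ and $w$ have a common zero on $\partial B_s$ for a.e. $s<R$.
\end{lemma}

\begin{proof}
By Fatou's lemma, for a.e. $s$ a subsequence of $(v_j,w_j)$ is bounded in $H^1(\partial B_s)$. It converges uniformly on $\partial B_s$ to $(V,w)$, and each of its terms has a zero there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
Let $\omega(r):=\sqrt r+\max\{|\mu(y)-\mu(y')|:|y-y'|\le2r\}$ and $\tilde\omega(r):=\sum_{j\ge0}\omega(2^{-j}r)$. The Dini condition gives $\tilde\omega(r)\to0$ as $r\to0$.

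Let $h$ be the replacement of $v$ in $B_r(y)\subseteq B$. We have $\int\nabla u\cdot\np(v-h)=0$, so that for every constant $\mu_0$
$$
\|\nabla(v-h)\|^2=\int_{B_r(y)}(\sigma-\mu_0\nabla u)\cdot\np(v-h).
$$
Taking for $\mu_0$ a value of $\mu$ in the disc, we obtain
\begin{equation}\label{error}
D_{v-h}(y,r)\le C\omega(r)\big(1+D_v(y,r)\big).
\end{equation}
Iteration of \eqref{step} then yields
\begin{equation}\label{almost}
1+D_v(y,s)\le e^{C\tilde\omega(r)}\big(1+D_v(y,r)\big)\qquad\text{for }0<s\le r .
\end{equation}
Letting $y\to x$ and $s\to0$, and then $r\to0$, we get $d_v(x)<\infty$ and $d_v(x)\le\liminf_{r\to0}D_v(x,r)$. Since $f(\cdot,\nabla u)=|\sigma|^2/\mu+O(1+|\sigma|)$, this proves (i).

By \eqref{almost}, $D_v$ is bounded on small discs near $x$, so the right-hand side of \eqref{error} is at most $C\omega(r)$ there. In a disc $B_r(y)\subseteq B_\rho(x)$, the functions $v$ and $v-h_\rho$ differ from their replacements by the same function. Hence \eqref{step} and \eqref{error} give, for $y\in B_{\rho/2}(x)$ and $s\le\rho/2$,
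$$
D_{v-h_\rho}(y,s)\le D_{v-h_\rho}(y,\rho/2)+C\tilde\omega(\rho)\le C\tilde\omega(\rho).
$$
This proves (ii).

Let now $d:=d_v(x)>0$. Then $x\in E$, by (ii) and the smoothness of harmonic functions. By (i) and \eqref{wirt}, the functions $v_j:=r_j^{-1/2}v(x+r_j\,\cdot)$ are bounded in $H^1_{\rm loc}$. Let $V$ be the weak limit of a subsequence. Fix $R$, and let $h_j$ be the replacement of $v_j$ in $B_R$ relative to the rescaled set $E$. By \eqref{error}, $v_j-h_j\to0$ in $H^1(B_R)$. Thus $e_j(s):=\int_{B_s}|\nabla h_j|^2\to d^2s$ for $s\le R$.

Divide \eqref{bonnet} for $h_j$ by $r^2$ and integrate over $(s,R)$. The left-hand side tends to zero, hence so do the two nonnegative terms on the right. By lower semicontinuity, the first term shows that $V=\sqrt r\,g(\vartheta)$, and the second that $\int g'^2\le\frac14\int g^2$. By Lemma~\ref{zeros}, $g$ has a zero. So equality holds in \eqref{wirt}, and $V$ has the stated form. Passing to the limit in $\int_0^Re_j(s)\,ds=\int_{B_R}h_j\partial_rh_j$ gives $d^2=\frac\pi2a^2$. Then $\int_{B_R}|\nabla V|^2=d^2R$, and the convergence is strong. If $x$ were on $\partial\Om$, then $V$ would vanish on an open cone, which is false. This proves (iii).

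If $d_v(x)=0$, (iv) follows from upper semicontinuity. Otherwise let $y_j\to x$ and $r_j:=|y_j-x|>0$. Along a subsequence as in (iii), inequality \eqref{almost} gives, for $\eps<1/2$,
$$
\limsup_jd_v(y_j)\le\limsup_jD_v(y_j,\eps r_j)\le\max_{|z|=1}D_V(z,\eps)\le C\sqrt\eps .
$$
Since $\eps$ is arbitrary, (iv) follows.
\end{proof}

\section{The sharp estimate}\label{secsharp}

When the complement of $O$ is connected and $v$ is harmonic up to lower order terms, the constant $C_0$ of Lemma~\ref{rough} can be replaced by $1$.

\begin{theorem}\label{sharp}
Let $O\subset\R^2$ be a bounded open set with connected complement. Let $v\in H^1_0(O)$ satisfy $\Delta v=\Div\eta$ in $O$, with $\eta\in L^6(O;\R^2)$. Then
$$
[v]_O\le\max d_v .
$$
\end{theorem}

By the Sobolev embedding, the hypothesis on $v$ holds if $\Delta v\in L^2(O)$.

In the next two lemmas $O$ is in addition polygonal, $g\in C_c^\infty(O)$, and $v\in H^1_0(O)$ solves $-\Delta v=g$. For a closed set $E$, let $\gs(E)$ be the space of fields in $L^2(\R^2;\R^2)$ that coincide in $E^c$ with the gradient of a function of $H^1_{\rm loc}(E^c)$. This space is closed, increases with $E$, and is orthogonal to $\np H^1_0(E^c)$. For a finite union of segments $\Gamma$ we put
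\begin{equation}\label{Q}
Q(\Gamma):=\max_{\xi\in\gs(O^c\cup\Gamma)}\Big(2\int\np v\cdot\xi-\int|\xi|^2\Big).
\end{equation}
The maximizer is the projection of $\np v$ onto $\gs(O^c\cup\Gamma)$, and $Q(\Gamma)$ is its squared norm.

\begin{lemma}\label{earnshaw}
For every finite union of segments $\Gamma$ there is another one, $\Gamma'$, such that $\hu(\Gamma')\le\hu(\Gamma)$, $Q(\Gamma')\ge Q(\Gamma)$, and every component of $\Gamma'$ meets $O^c\cup\supp g$.
\end{lemma}

\begin{proof}
Call a component of $\Gamma$ \emph{free} if it does not meet $O^c\cup\supp g$. Let $E_1$ be a free component, and put $E_0:=O^c\cup(\Gamma\setminus E_1)$. Let $\xi$ be the maximizer in \eqref{Q}, with $\xi=\nabla\vp$ outside $E_0\cup E_1$. Both $\np v$ and $\np v-\xi$ are orthogonal to $\gs(\emptyset)$, so $\Div\xi=0$ in $\R^2$.

Choose $\chi\in C_c^\infty(E_0^c)$ equal to $1$ near $E_1$. Then $\xi$ is the sum of
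$$
(1-\chi)\xi-\vp\nabla\chi\in\gs(E_0)\qquad\text{and}\qquad\chi\xi+\vp\nabla\chi\in\gs(E_1).
$$
Subtract from these two fields their projections onto $\gs(\emptyset)$. We obtain $\xi=\xi_0+\xi_1$, with $\xi_i\in\gs(E_i)$ and $\Div\xi_i=0$ in $\R^2$.

For $y\in\R^2$ let $\Gamma_y:=(\Gamma\setminus E_1)\cup(E_1+y)$. The field $\xi_0+\xi_1(\cdot-y)$ is admissible for $Q(\Gamma_y)$. Therefore
$$
Q(\Gamma_y)\ge Q(\Gamma)+2c(y)-2c(0),\qquad c(y):=\int_{\R^2}(\np v-\xi_0)(x)\cdot\xi_1(x-y)\,dx .
$$
The function $c$ is continuous. Both fields in its definition are divergence free, so the Fourier transform gives
$$
-\Delta c=\curl(\np v-\xi_0)*(\curl\xi_1)(-\,\cdot\,)
$$
in the sense of distributions. Here $\curl(\np v-\xi_0)$ is supported in $E_0\cup\supp g$, and $\curl\xi_1$ in the compact set $E_1$. Hence $c$ is harmonic in the open set
$$
Y:=\{y:\ (E_1+y)\cap(E_0\cup\supp g)=\emptyset\},
$$
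which is bounded and contains $0$. By the maximum principle there is $y\in\partial Y$ with $c(y)\ge c(0)$. Then $Q(\Gamma_y)\ge Q(\Gamma)$ and $\hu(\Gamma_y)\le\hu(\Gamma)$. Since $E_1+y$ meets $E_0\cup\supp g$, the set $\Gamma_y$ has fewer free components than $\Gamma$. We conclude by induction.
\end{proof}

\begin{lemma}\label{growth}
Let $0<l<\rho$ and $\dist(\supp g,O^c)>2\rho$. Let $\Gamma$ be a finite union of segments with $\hu(\Gamma)\le l$, each component of which meets $O^c$. If $v'\in H^1_0(O\setminus\Gamma)$ solves $-\Delta v'=g$ in $O\setminus\Gamma$, then
$$
\|\nabla(v-v')\|\le\frac{\sqrt l}{1-\sqrt{l/\rho}}\ \sup_yD_v(y,\rho).
$$
\end{lemma}

\begin{proof}
Split the closure of $\Gamma\cap O$ into finitely many segments, to be removed from $O$ one after the other. Since $O^c\cup\Gamma$ is connected, we can arrange that each segment has its relative interior in the open set left by the previous ones, and its first endpoint outside that set. Running along the segments at unit speed, we get decreasing open sets $O_s$, $0\le s\le L\le l$, with $O_0=O$ and $O_L=O\setminus\Gamma$. Their complements are connected. The moving tip $x_s$ stays within distance $l$ of $O^c$, so $g=0$ in $B_\rho(x_s)$.

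Let $v_s\in H^1_0(O_s)$ solve $-\Delta v_s=g$, and put
$$
\Es(s):=\|\nabla v_s\|^2=\max_{w\in H^1_0(O_s)}\Big(2\int gw-\int|\nabla w|^2\Big).
$$
Then $\Es$ is nonincreasing and $\Es(0)-\Es(s)=\|\nabla(v-v_s)\|^2$. It is right continuous because $\bigcup_{t>s}O_t=O_s$. It is left continuous because $\bigcap_{t<s}H^1_0(O_t)=H^1_0(O_s)$, a point having zero capacity.

Exclude the finitely many times at which a segment begins or ends. Then for small $r$ the set $B_r(x_s)\setminus O_s$ is a radius. Let $e$ be the direction of growth and $T(x):=(1-|x-x_s|/r)^+e$. For small $t>0$ the map $\Phi_t:={\rm id}+tT$ is bi-Lipschitz and sends $O_s$ onto $O_{s+t}$. With $\nu:=(x-x_s)/|x-x_s|$, a change of variables gives
$$
\int|\nabla(v_s\circ\Phi_t^{-1})|^2=\int|\nabla v_s|^2-\frac tr\int_{B_r(x_s)}\Big(|\nabla v_s|^2\nu-2(\nabla v_s\cdot\nu)\nabla v_s\Big)\cdot e+O(t^2).
$$
The vector in parentheses has length $|\nabla v_s|^2$. Using $v_s\circ\Phi_t^{-1}$ as a competitor for $\Es(s+t)$, and then Lemma~\ref{mono}, we find
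$$
\limsup_{t\to0^+}\frac{\Es(s)-\Es(s+t)}t\le D_{v_s}(x_s,r)^2\le D_{v_s}(x_s,\rho)^2\le\Big(\sup_yD_v(y,\rho)+\frac\delta{\sqrt\rho}\Big)^2,
$$
where $\delta:=\|\nabla(v-v')\|$. Since $\Es$ is continuous, this integrates to $\delta\le\sqrt l\,\big(\sup_yD_v(y,\rho)+\delta/\sqrt\rho\big)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By Lemmas~\ref{source} and~\ref{rough}, both $[v]_O$ and $\max d_v$ are continuous functions of $\eta\in L^6$. So we may assume that $-\Delta v=g\in C_c^\infty(O)$. Fix $0<\rho<\frac15\dist(\supp g,O^c)$. Let $\chi$ be a smooth function equal to $1$ in the $\rho$-neighborhood of $\supp g$ and supported in its $2\rho$-neighborhood.

Let $O_n$ be the interior of the union of the closed dyadic squares of side $2^{-n}$ contained in $O$. Then $O_n\Subset O$, and $O_n^c$ is connected, being the union of the closed squares that meet $O^c$. For large $n$ we have $\dist(\supp g,O_n^c)>4\rho$. Since the sets $O_n$ increase to $O$, the solutions $v_n\in H^1_0(O_n)$ of $-\Delta v_n=g$ converge to $v$ in $H^1$. Let $Q_n$ be the quantity \eqref{Q} for $O_n$ and $v_n$. We claim that
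\begin{equation}\label{claim}
Q_n(\Gamma)^{1/2}\le\frac{\sqrt l}{1-\sqrt{l/\rho}}\ \sup_yD_{v_n}(y,\rho)+Cl\qquad\text{if }\hu(\Gamma)\le l<\rho,
\end{equation}
with $C$ independent of $n$, $l$ and $\Gamma$.

By Lemma~\ref{earnshaw} we may assume that $\Gamma=\Gamma_1\cup\Gamma_2$, where the components of $\Gamma_1$ meet $O_n^c$ and those of $\Gamma_2$ meet $\supp g$. Let $v'\in H^1_0(O_n\setminus\Gamma_1)$ solve $-\Delta v'=g$, and write
$$
v_n=(v_n-v')+(1-\chi)v'+\chi v' .
$$
We estimate the projections onto $\gs(O_n^c\cup\Gamma)$ of the three rotated gradients. The first is bounded by Lemma~\ref{growth}. The second is zero, since $\chi=1$ near $\Gamma_2$ and so $(1-\chi)v'\in H^1_0(O_n\setminus\Gamma)$.

For the third, $v'$ is uniformly bounded in $H^1$ and solves $-\Delta v'=g$ in the $3\rho$-neighborhood of $\supp g$. Hence $|\nabla(\chi v')|\le C$, and $M_{\chi v'}(2C_0l)\le C\sqrt l$. Apply Lemma~\ref{rough} in $O_n\setminus\Gamma_1$ to the truncations of a potential of $\xi\in\gs(O_n^c\cup\Gamma)$. It gives $|\int\np(\chi v')\cdot\xi|\le Cl\|\xi\|$, and \eqref{claim} is proved.

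Let $\vp\in X(O)$ with $\ell(\vp)<l<\rho$. By the density theorem, applied in a polygonal set between $\overline{O_n}$ and $O$, the quantity $|\int\np v_n\cdot\nabla\vp|$ is at most $\|\nabla\vp\|$ times the right-hand side of \eqref{claim}. Letting $n\to\infty$ and $l\to\ell(\vp)$, we deduce $[v]_O\le M_v(\rho)$. Finally we let $\rho\to0$.
\end{proof}

For nonlinear energies we need to know that only the large strains contribute to the leading term.

\begin{corollary}\label{large}
In the situation of Theorem~\ref{sharp} let $A>\max d_v$. There is $C$ such that, for all $\vp\in X(O)$ with $\ell(\vp)$ small enough and all $\xi'\in L^6(O;\R^2)$,
$$
\Big|\int_O\np v\cdot\nabla\vp\Big|\le A\,\ell(\vp)^{1/2}\|\nabla\vp-\xi'\|_{L^2(O)}+C\ell(\vp)\|\xi'\|_{L^6(O)} .
$$
\end{corollary}

\begin{proof}
Let $\mathcal Y$ be the closure in $L^2(O)$ of the gradients of the functions of $X(O)$ that jump only on $J_\vp$, up to $\hu$-null sets. Let $p$ be the projection of $\np v$ onto $\mathcal Y$. Theorem~\ref{sharp} gives $\|p\|\le A\ell(\vp)^{1/2}$, and
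$$
\int\np v\cdot\nabla\vp=\int p\cdot(\nabla\vp-\xi')+\int p\cdot\xi' .
$$
Write $\xi'=\np w+\xi''$, with $w\in H^1_0(O)$ and $\xi''$ orthogonal to $\np H^1_0(O)$. The components of $O$ are simply connected, so $\xi''$ is a gradient, and by truncation $\xi''\in\mathcal Y$. Thus $\int p\cdot\xi''=\int\np v\cdot\xi''=0$. Moreover $\Delta w=\curl\xi'$, so Lemmas~\ref{source} and~\ref{rough} give $|\int p\cdot\np w|\le C\|\xi'\|_{L^6}\,\ell(\vp)^{1/2}\|p\|$.
\end{proof}

\section{The Irwin formula in anti-plane elasticity}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\sigma=\np v+\zeta$ as in Lemma~\ref{potential}(b), and put $d:=d_v$. Since $\zeta$ is bounded, $d$ coincides with the function defined by the local potentials of Proposition~\ref{density}. For $\eps>0$ the set $\{d\ge\eps\}$ is compact, and by \eqref{weak} it does not meet $\Db$. By Proposition~\ref{density}(iii) and (iv) it is a finite subset $\{x_1,\dots,x_n\}$ of $K\cap\Om$. Together with part (i), this proves the assertions on $\theta$. Put $\Theta:=\max\theta$.

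\smallskip
\emph{The upper bound.} Fix a small $\eps>0$. Below, the constants $C$ do not depend on $\eps$. Choose $\rho$ so small that the discs $B_\rho(x_i)$ are disjoint and contained in $\Om$, and that in each of them $K$ is anchored, $\zeta=0$, and $|\mu-\mu(x_i)|\le\eps$. Let $h_i$ be the harmonic replacement of $v$ in $B_\rho(x_i)$. By Proposition~\ref{density}(ii) we may also require that $d_{v-h_i}\le\eps$ in $B_{\rho/2}(x_i)$. Take $\chi_i\in C_c^\infty(B_{\rho/2}(x_i);[0,1])$ equal to $1$ near $x_i$, and put
\begin{equation}\label{split}
O_i:=B_\rho(x_i)\setminus K,\qquad v_i:=\chi_ih_i,\qquad w:=v-\sum_iv_i .
\end{equation}

The set $O_i$ has connected complement, $v_i\in H^1_0(O_i)$, $\Delta v_i\in L^2(O_i)$, and $\max d_{v_i}\le d(x_i)+\eps$. So Corollary~\ref{large} applies to $v_i$ with $A_i:=d(x_i)+2\eps$.

In $B_\rho(x_i)$ we have $w=(1-\chi_i)v+\chi_i(v-h_i)$, hence $d_w\le2\eps$ on $\Omb$. Extend $w$ to a compactly supported function of $H^1(\R^2)$, by local bi-Lipschitz reflections and a partition of unity. The extension belongs to $H^1_0(F^c)$ and satisfies $d_w\le C\eps$ in $\R^2$.

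Let $\vp\in\as$ with $l:=\ell(\vp)$ small, and put
$$
\xi:=\nabla\vp,\qquad l_i:=\hu(J_\vp\cap O_i),\qquad I_i:=\int_{O_i}\np v_i\cdot\xi .
$$
Since $\xi=0$ outside $\Om$, Lemma~\ref{rough}, estimate \eqref{zeta} and Theorem~\ref{sharp} give
\begin{equation}\label{pair}
\Big|\int_\Om\sigma\cdot\xi\Big|\le\sum_i|I_i|+C\eps\sqrt l\,\|\xi\|\le C\sqrt l\,\|\xi\| .
\end{equation}
We may assume that the released energy \eqref{release} is nonnegative. Then \eqref{breg} and \eqref{pair} imply $\|\xi\|\le C\sqrt l$. Let $\xi':=\xi\,1_{\{|\xi|\le1/\eps\}}$, so that $\|\xi'\|_{L^6}\le C\eps^{-2/3}l^{1/6}$. By \eqref{breg}, in $O_i$ we have
$$
b(x,\nabla u,\xi)\ge m_i|\xi-\xi'|^2,\qquad m_i:=\mu(x_i)-(1+2\Lambda)\eps .
$$
Corollary~\ref{large} and Young's inequality give
$$
2|I_i|-\int_{O_i}b(x,\nabla u,\xi)\le\frac{A_i^2}{m_i}\,l_i+o(l)\le(\theta(x_i)+C\eps)\,l_i+o(l),
$$
where $o(l)$ is uniform in $\vp$ for fixed $\eps$. We sum over $i$, and use \eqref{release}, \eqref{pair} and $b\ge0$. The energy released by $\vp$ is then at most $(\Theta+C\eps)l+o(l)$. Hence $\limsup_{l\to0}\rs(l)/l\le\Theta$.

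\smallskip
\emph{The lower bound.} This part does not use \eqref{weak}. Let $x\in K\cap\Om$ with $\theta(x)>0$, and let $l_j\to0$. Pass to a subsequence as in Proposition~\ref{density}(iii), and rotate the axes so that
$$
v_j:=l_j^{-1/2}v(x+l_j\,\cdot)\to V=a\re\sqrt z .
$$
Let $S_j:=x+[0,l_j]$. Along a further subsequence, $(W(\emptyset)-W(S_j))/l_j$ has a limit $L\in[0,+\infty]$. It suffices to prove that $L\ge\theta(x)$, so we assume that $L<+\infty$.

Let $u_j$ be the elastic solution for the crack $K\cup S_j$, and let $\sigma_j\in\Ss(F\cup S_j)$ be its stress. Since $\int\sigma_j\cdot\nabla(u_j-u)=0$,
\begin{equation}\label{low}
W(\emptyset)-W(S_j)=\int_\Om b(y,\nabla u_j,\nabla u_j-\nabla u)\,dy .
\end{equation}
By \eqref{breg} the integrand is nonnegative, and it is at least $\mu^{-1}|\sigma-\sigma_j|^2-C(1+|\sigma-\sigma_j|)$.

Fix a small disc $B$ centered at $x$, and a continuum $K'\subseteq K\cap B$ that contains $x$ and is not a point. By Lemma~\ref{potential}(a), $\sigma_j=\np p_j$ in $B$, with $p_j=0$ q.e. on $K'\cup S_j$. Put $w_j:=l_j^{-1/2}(v-p_j)(x+l_j\,\cdot)$. By \eqref{low} and \eqref{wirt}, a subsequence of $w_j$ converges weakly in $H^1_{\rm loc}(\R^2)$ to some $w_\infty$, with
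$$
\int_{\R^2}|\nabla w_\infty|^2\le\mu(x)L .
$$
On $[0,1]$ we have $w_j=v_j$, hence $w_\infty=V$. The function $V$ vanishes only on $\R_-$, so Lemma~\ref{zeros} gives $w_\infty=0$ on $\R_-$.

The function $w_*:=a\re(\sqrt z-\sqrt{z-1})$ has finite energy, has the same trace on $(-\infty,1]$, and is harmonic elsewhere. By \eqref{wirt}, $(w_\infty-w_*)/|z|\in L^2(\R^2)$, so $w_\infty-w_*$ can be cut off at infinity and the Dirichlet principle applies. The normal derivative of $w_*$ jumps by $-a/\sqrt{1-t}$ across $t\in(0,1)$. Therefore
$$
\int|\nabla w_\infty|^2\ge\int|\nabla w_*|^2=a^2\int_0^1\sqrt{\frac t{1-t}}\,dt=\frac\pi2a^2=\mu(x)\theta(x).
$$
Thus $L\ge\theta(x)$. Since the sequence $l_j$ was arbitrary, this proves \eqref{irwin} and the assertion on segments. Inequality \eqref{locmin} follows from \eqref{irwin}.
\end{proof}

\section{The endpoints of the Dirichlet boundary}\label{secjunction}

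Let $H$ be the upper half-plane and let $V_0:=\frac2{\sqrt\pi}\re\sqrt z$, so that $\int_{B_r\cap H}|\nabla V_0|^2=r$. Let $X_0$ be the set of functions of $X(\R^2\setminus\R_-)$ that have bounded support and vanish outside $H$. We define $c_*$ as the least constant such that
\begin{equation}\label{cstar}
\Big(\int_H\np V_0\cdot\nabla\vp\Big)^2\le c_*\,\ell(\vp)\|\nabla\vp\|^2\qquad\text{for all }\vp\in X_0 .
\end{equation}
This inequality is invariant under dilations.

\begin{lemma}\label{bounds}
We have $1.32<(7/2)^{2/9}\le c_*\le2$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(B_1)$ be equal to $1$ near $0$. Theorem~\ref{sharp} gives $[\chi V_0]_{B_1\setminus\R_-}\le\sqrt2$. By dilation, \eqref{basic} holds for $V_0$ with $A=\sqrt2$, for every function of $X(\R^2\setminus\R_-)$ with bounded support. Apply this to the odd reflection of $\vp\in X_0$ across the real axis. The reflection doubles the integral and the energy, and at most doubles the length. Hence $c_*\le2$.

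For $0<\alpha<1$, the map $w\mapsto(w-\alpha)^\alpha(w+1-\alpha)^{1-\alpha}$ sends $H$ conformally onto $H\setminus S$. Here $S$ is the segment issuing from $0$ with angle $\alpha\pi$ and length $\alpha^\alpha(1-\alpha)^{1-\alpha}$. We include the case $\alpha=0$, with the map $w\mapsto w+1$ and $S=[0,1]$. The inverse map is $g(z)=z-1+2\alpha+O(1/z)$. Put
$$
u_0:=\tfrac2{\sqrt\pi}\im\sqrt z,\qquad u_1:=\tfrac2{\sqrt\pi}\im\sqrt{g(z)-\alpha},\qquad \vp:=u_0-u_1=\tfrac{1-\alpha}{\sqrt\pi}\im z^{-1/2}+O(|z|^{-3/2}),
$$
where the expansion at infinity can be differentiated. The function $u_1$ is harmonic in $H\setminus S$, vanishes on $(0,\infty)\setminus S$, and has zero normal derivative on $\R_-\cup S$. Green's formula gives
$$
\int_H|\nabla\vp|^2=\lim_{R\to\infty}\int_{\partial B_R\cap H}(u_0\,\partial_r\vp-\vp\,\partial_ru_1)=1-\alpha .
$$
Let $\vp_R:=\chi(\cdot/R)\vp$, extended by zero outside $H$. It belongs to $X_0$ and jumps only on $S$. Since $\int_H\nabla u_1\cdot\nabla\vp_R=0$ and $\np V_0=\nabla u_0$, both $\int_H\np V_0\cdot\nabla\vp_R$ and $\|\nabla\vp_R\|^2$ tend to $1-\alpha$. Therefore
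\begin{equation}\label{slit}
c_*\ge\frac{1-\alpha}{\hu(S)}=\Big(\frac{1-\alpha}\alpha\Big)^\alpha .
\end{equation}
The value is $1$ for $\alpha=0$, which is debonding. The choice $\alpha=2/9$ gives the stated bound.
\end{proof}

\begin{lemma}\label{cutoff}
Let $\chi\in C_c^\infty(B_\rho)$ be equal to $1$ near $0$, and let $A>\sqrt{c_*}$. Then \eqref{basic} holds for $v=\chi V_0$ and $O=B_\rho\setminus\R_-$, for all $\vp\in X(O)$ that vanish outside $H$ and have $\ell(\vp)$ small enough.
\end{lemma}

\begin{proof}
Let $\delta<e^{-2}$ be such that $\chi=1$ on $B_{2\delta}$, and let $\ell(\vp)<\delta^2$. The radii $s\in(\delta^2,\delta)$ for which $\partial B_s$ meets $J_\vp$ form a set of logarithmic measure at most $1$. By slicing, there is $s\in(\delta^2,\delta)$ such that the trace of $\vp$ belongs to $H^1(\partial B_s\setminus\R_-)$ and
$$
s\int_{\partial B_s}|\partial_\tau\vp|^2\le\frac2{|\log\delta|}\|\nabla\vp\|^2 .
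$$
Define $\vp':=\vp$ in $B_s$, and $\vp'(z):=(2-|z|/s)^+\vp(sz/|z|)$ outside. Then $\vp'\in X_0$, and $\vp'$ and $\vp-\vp'$ jump only on $J_\vp$. The trace vanishes on the lower half-circle, so the Poincar\'e inequality gives
$$
\|\nabla\vp'\|^2\le(1+C/|\log\delta|)\|\nabla\vp\|^2 .
$$
Take $\chi'\in C_c^\infty(B_{\delta^2})$ equal to $1$ near $0$. Then
$$
\int\np(\chi V_0)\cdot\nabla\vp=\int\np V_0\cdot\nabla\vp'+\int\np\big((\chi-\chi')V_0\big)\cdot\nabla(\vp-\vp').
$$
We bound the first term by \eqref{cstar}. The function $(\chi-\chi')V_0$ is Lipschitz, so $[(\chi-\chi')V_0]_O=0$ by Lemma~\ref{rough}. It remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{junction}]
By the Schauder estimates, $\nabla u$ is bounded near every point of $\partial_D\Om$. Let $x\in Z$. By the Kellogg--Warschawski theorem, after a reflection if necessary, there is a conformal map $\Psi$ from a neighborhood of $x$ in $\Om$ onto $B_\rho\cap H$ with the following properties. It is a $C^{1,\gamma}$ diffeomorphism up to the boundary, $\Psi(x)=0$, $|\Psi'(x)|=1$, and it sends $\partial_N\Om$ into $\R_-$ and $\partial_D\Om$ into $(0,\infty)$.

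The function $w\mapsto u(\Psi^{-1}(w^2))$ is defined in a quarter of a disc. Its even reflection across the imaginary axis is harmonic in a half-disc, with $C^{1,\gamma}$ values on the diameter. So it is $C^{1,\gamma}$ near $0$, and by symmetry its gradient at $0$ is vertical. Consequently, for some $a\in\R$,
\begin{equation}\label{expansion}
\nabla(u\circ\Psi^{-1})=a\np V_0+O(|z|^{\frac{\gamma-1}2}),\qquad\theta(x)=a^2 .
\end{equation}
With the notation of Section~\ref{secmain}, $d$ vanishes in a punctured neighborhood of $x$. So $\{d\ge\eps\}\setminus Z$ is again a finite subset of $K\cap\Om$.

For the upper bound we add to the functions $v_i$ in \eqref{split} one function $v_x:=(a\chi V_0)\circ\Psi$ for each $x\in Z$, with $\chi$ as in Lemma~\ref{cutoff}. We take $\rho$ so small that all the neighborhoods involved are disjoint, and that $\Psi$ changes lengths by a factor at most $1+\eps$. By \eqref{expansion} the remainder $w$ still satisfies $d_w\le2\eps$ on $\Omb$, and it still vanishes q.e. on $F$.

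The integral $I_x:=\int\np v_x\cdot\nabla\vp$ and the Dirichlet integral are conformally invariant. Let $O_x:=\Psi^{-1}(B_\rho\cap\overline H)$. For small $\ell(\vp)$, Lemma~\ref{cutoff} gives
$$
2|I_x|-\int_{O_x}|\nabla\vp|^2\le(c_*\theta(x)+C\eps)\,\hu(J_\vp\cap O_x).
$$
The rest of the proof of the upper bound is unchanged.

The lower bound by $\max_K\theta$ was proved in Section~\ref{secmain}. For $x\in Z$ and $\vp\in X_0$, let $\vp_t:=\vp(\Psi/t)$, extended by zero. It belongs to $\as$ for small $t$, with $\|\nabla\vp_t\|=\|\nabla\vp\|$ and $\ell(\vp_t)=t\,\ell(\vp)(1+o(1))$. By \eqref{expansion},
$$
\int_\Om\sigma\cdot\nabla\vp_t=\sqrt t\,\Big(a\int_H\np V_0\cdot\nabla\vp+o(1)\Big).
$$
The best multiple of $\vp_t$ releases the energy $(\int\sigma\cdot\nabla\vp_t)^2/\|\nabla\vp_t\|^2$. Taking $\vp$ almost optimal in \eqref{cstar}, we get $\liminf_{l\to0}\rs(l)/l\ge c_*\theta(x)$.
\end{proof}

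The factor $c_*$ does appear. Let $\Om\subset H$ be smooth with $[-2,2]\subset\partial\Om$, let $K=\emptyset$ and $\partial_N\Om=[-1,0]$, and let $\psi=\im\sqrt z$ on $\partial_D\Om$. Then $u=\im\sqrt z$ and $\max\theta=\theta(0)=\pi/4$, while $G=c_*\pi/4$.

\section{The time of crack initiation}\label{secinit}

Let $f=\mu(x)|\xi|^2$, and consider the proportional loading $t\mapsto t\psi$, $t\ge0$. The bulk energy of a crack $\Gamma$ at time $t$ is $t^2W(\Gamma)$. A quasistatic evolution in the sense of \cite{FM} is an increasing family $\Gamma(t)$, with $\Gamma(0)=\emptyset$, which satisfies unilateral minimality and the energy balance:
\begin{align}
t^2W(\Gamma(t))+k\hu(\Gamma(t))&\le t^2W(\Gamma)+k\hu(\Gamma)\qquad\text{for all }\Gamma\supseteq\Gamma(t),\label{stab}\\
t^2W(\Gamma(t))+k\hu(\Gamma(t))&=\int_0^t2sW(\Gamma(s))\,ds .\label{bal}
\end{align}
The initiation time is $t_i:=\sup\{t:\hu(\Gamma(t))=0\}$. In \cite[Section 5]{CGP} initiation is shown to be brutal for weak singularities, and immediate and progressive for strong ones. For critical singularities we obtain the following.

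\begin{theorem}
Under the assumptions of Theorem~\ref{main} or of Theorem~\ref{junction}, let $t_G:=\sqrt{k/G}\in(0,+\infty]$. Then $0<t_i\le t_G$. If $t_i<t_G$, the initiation is brutal, that is, $\inf_{t>t_i}\hu(\Gamma(t))>0$. So a crack can appear progressively only at the time $t_G$.
\end{theorem}

\begin{proof}
For $t<t_i$, condition \eqref{stab} gives $t^2\rs(l)\le kl$ for all $l$. Hence $t^2G\le k$, and so $t_i\le t_G$.

Since $W(\Gamma(s))\le W(\emptyset)$, the balance \eqref{bal} implies
$$
k\hu(\Gamma(t))\le t^2\big(W(\emptyset)-W(\Gamma(t))\big).
$$
In particular $\hu(\Gamma(t))\to0$ as $t\to0$. Fix $0<T<t_G$, and let $l^*$ be given by \eqref{locmin} for the toughness $k/T^2>G$. The last inequality shows that $\hu(\Gamma(t))\notin(0,l^*)$ for $t\le T$. This gives $t_i>0$. If $t_i<t_G$, we choose $T>t_i$ and obtain $\hu(\Gamma(t))\ge l^*$ for all $t>t_i$.
\end{proof}

\appendix
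\section{The $N$-dimensional case}\label{appN}

Let $N\ge3$, let $\Om\subset\R^N$ be a smooth bounded domain, and let $\partial_D\Om=\partial\Om$, $f=|\xi|^2$ and $\psi$ be smooth. Let $K\subset\Om$ be a compact connected orientable smooth hypersurface with nonempty smooth boundary $\Sigma$. We define $\as$, $W$ and $\rs$ as before, with $\hn$ in place of $\hu$.

Choose smooth tubular coordinates $\Phi:\Sigma\times B_\delta\to\Om$, where $B_\delta\subset\mathbb C$, such that $\Phi(y,0)=y$, $D\Phi(y,0)$ is an isometry, and $\Phi^{-1}(K)=\{z\in\R_-\}$. Away from $\Sigma$, the solution $u$ is smooth up to $\partial\Om$ and up to each face of $K$. By the edge asymptotics for crack problems \cite{CDD}, there is a smooth function $a$ on $\Sigma$ such that
\begin{equation}\label{edge}
u(\Phi(y,z))-a(y)\im\sqrt z\quad\text{has bounded gradient in }\Sigma\times(B_\delta\setminus\R_-).
\end{equation}

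\begin{theorem}
In this situation $\displaystyle\lim_{l\to0^+}\frac{\rs(l)}l=\frac\pi2\max_\Sigma a^2$.
\end{theorem}

\begin{proof}
A small crack may have long planar sections. So we first construct a planar potential for which the sharp inequality holds at all lengths.

Let $\eps>0$ and $A:=\sqrt{\pi/2}+\eps$. Let $v:=\chi\re\sqrt z$, with $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$. By Theorem~\ref{sharp}, inequality \eqref{basic} holds in $B_1\setminus\R_-$ if $\ell(\vp)\le l_0$, for some $l_0>0$. By the Cauchy--Schwarz inequality it also holds if $\ell(\vp)\ge l_1$, for some $l_1>l_0$. For the same reason it holds for all $\vp$ with a larger constant $A'$.

Take $n>A'/\eps$, and radii $\delta_1,\dots,\delta_n<\delta$ such that the intervals $(l_0\delta_j,l_1\delta_j)$ are disjoint. Put
$$
\bar v(z):=\frac1n\sum_{j=1}^n\chi(z/\delta_j)\re\sqrt z .
$$
Any given length belongs to at most one of these intervals. By scaling, $\bar v$ satisfies \eqref{basic} with the constant $A+\eps$ for \emph{all} $\vp\in X(B_\delta\setminus\R_-)$. Moreover $\bar v=\re\sqrt z$ near $0$.

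Let $\sigma_1$ be the Piola transform under $\Phi$ of the field $(0,a(y)\np\bar v(z))$, so that
$$
\int_\Om\sigma_1\cdot\nabla\vp=\int_\Sigma a(y)\int_{B_\delta}\np\bar v\cdot\nabla_z(\vp\circ\Phi)\,dz\,d\mathcal H^{N-2}(y).
$$
For $\vp\in\as$, almost every section of $\vp\circ\Phi$ belongs to $X(B_\delta\setminus\R_-)$. The integral over $\Sigma$ of the lengths of the jump sets of the sections is at most $\hn(J_{\vp\circ\Phi})$. The Cauchy--Schwarz inequality on $\Sigma$ gives
$$
\Big|\int_\Om\sigma_1\cdot\nabla\vp\Big|\le(1+C\delta)(A+\eps)\max|a|\ \ell(\vp)^{1/2}\|\nabla\vp\| .
$$

By \eqref{edge} the field $\sigma_2:=\nabla u-\sigma_1$ is bounded. It is divergence free in $\Om\setminus K$ and tangent to both faces of $K$. Apply Lemma~\ref{trunc} in $O:=B\setminus K$, where $B$ is a ball containing $\Omb$. The truncation $\bar\vp$ is equal to a constant $c$ outside $\Om$. The Gauss--Green formula for $\bar\vp-c$ in $\Om\setminus K$ gives
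$$
\Big|\int_\Om\sigma_2\cdot\nabla\bar\vp\Big|\le\|\sigma_2\|_\infty|D^s\bar\vp|(O).
$$
The front does not contribute, because it has codimension two and $\sigma_2$ and $\bar\vp$ are bounded. Hence $|\int\sigma_2\cdot\nabla\vp|\le C\ell(\vp)^{1/2+\kappa}\|\nabla\vp\|$ for $\ell(\vp)\le1$. Since $\eps$ and $\delta$ can be taken arbitrarily small, the upper bound follows from \eqref{release}.

For the lower bound let $\vp_0$ be the odd reflection of the function $\vp_R$ in the proof of Lemma~\ref{bounds}, for $\alpha=0$. It jumps only on $[0,1]$, and
$$
q:=\|\nabla\vp_0\|^{-2}\Big(\int\nabla\im\sqrt z\cdot\nabla\vp_0\Big)^2\to\frac\pi2\qquad\text{as }R\to\infty .
$$
Given $\eta\in C^\infty(\Sigma)$, we use the multiples of the function defined by $\vp_t(\Phi(y,z)):=\eta(y)\vp_0(z/t)$. Letting $t\to0$ and using \eqref{edge}, we find
$$
\liminf_{l\to0}\frac{\rs(l)}l\ge q\ \frac{(\int_\Sigma a\eta)^2}{\mathcal H^{N-2}(\supp\eta)\int_\Sigma\eta^2}.
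$$
To conclude, let $\eta$ approximate from below the characteristic function of a small neighborhood of a maximum point of $|a|$.
\end{proof}

\section{Stress potentials}\label{apppot}

\begin{proof}[Proof of Lemma~\ref{potential}]
We call \emph{holes} the finitely many components of $\R^2\setminus\Omb$, including the unbounded one.

We first show that the fields of $\Ss(F)$ that vanish near $F$ are dense in $\Ss(F)$. The space $\Ss(F)$ is the orthogonal complement of the space $\gs_0(F)$ of fields in $L^2(\Om;\R^2)$ that coincide in $\Om\setminus F$ with the gradient of some $\vp\in H^1_{\rm loc}(F^c)$ vanishing outside $\Om$. By the Poincar\'e inequality $\gs_0(F)$ is closed. Let $F_n:=\{x\in\Omb:\dist(x,F)\le1/n\}$, and let $\xi\in\bigcap_n\gs_0(F_n)$, extended by zero. Every path in $F^c$ avoids some $F_n$. Hence $\xi$ has a single-valued potential in each component of $F^c$, and this potential takes the same constant value on all the holes of that component. Thus $\bigcap_n\gs_0(F_n)=\gs_0(F)$, which means that $\bigcup_n\Ss(F_n)$ is dense in $\Ss(F)$.

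Part (a) is clear for fields that vanish near $F$. It follows in general by density, since convergence in $H^1$ implies convergence q.e. along a subsequence.

For (b), given a hole $P$, let $\chi_P$ be a smooth function equal to $1$ on $P$ and to $0$ on the other holes. The flux of $\tau$ into $P$ is $\int_\Om\tau\cdot\nabla\chi_P$. If $U$ is a component of $F^c$, the test function $\sum_{P\subset U}\chi_P-1_U$ shows that the fluxes into the holes of $U$ add up to zero.

Two holes of $U$ can be joined by a smooth path in $U$. Mollifying its tangent measure, we get a field in $C_c^\infty(F^c;\R^2)$ whose divergence is supported in the two holes. Its restriction to $\Om$ belongs to $\Ss(F)$. It has fluxes $1$ and $-1$ into these holes, and $0$ into the others. Subtracting from $\tau$ a combination of finitely many such fields, with coefficients that depend linearly and continuously on $\tau$, we make all the fluxes vanish. What remains is $\np v$ with $v\in H^1(\Om)$, by \cite[Theorem I.3.1]{GR}.

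If $\tau$ vanishes near $F$, then $v$ is constant near each component of $F$. By density, in general $v$ is q.e. constant on each component of $F$. Finally we subtract from $v$ a function of $C_c^\infty(\R^2)$ equal to the corresponding constant near each component, and we add its rotated gradient to $\zeta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{BCL} J.-F. Babadjian, A. Chambolle, A. Lemenant, Energy release rate for non-smooth cracks in planar elasticity, \emph{J. \'Ec. polytech. Math.} 2 (2015), 117--152.
\bibitem{B} A. Bonnet, On the regularity of edges in image segmentation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 485--528.
\bibitem{BD} A. Bonnet, G. David, \emph{Cracktip is a global Mumford--Shah minimizer}, Ast\'erisque 274 (2001).
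\bibitem{BFG} D. Bucur, I. Fragal\`a, A. Giacomini, Local minimality results for the Mumford--Shah functional via monotonicity, \emph{Anal. PDE} 13 (2020), 865--899.
\bibitem{CP} M. Carioni, G. Patrini, A non-zero gap for the planar Mumford--Shah convex lifting and the nonexistence of crack-tip calibrations, arXiv:2611.26245.
\bibitem{CFM} A. Chambolle, G. A. Francfort, J.-J. Marigo, Revisiting energy release rates in brittle fracture, \emph{J. Nonlinear Sci.} 20 (2010), 395--424.
\bibitem{CGP} A. Chambolle, A. Giacomini, M. Ponsiglione, Crack initiation in elastic bodies, arXiv:math/0510592. Published as: Crack initiation in brittle materials, \emph{Arch. Ration. Mech. Anal.} 188 (2008), 309--349. We follow the numbering of the preprint.
\bibitem{CL} A. Chambolle, A. Lemenant, The stress intensity factor for non-smooth fractures in antiplane elasticity, \emph{Calc. Var. Partial Differential Equations} 47 (2013), 589--610.
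\bibitem{CT} G. Cortesani, R. Toader, A density result in SBV with respect to non-isotropic energies, \emph{Nonlinear Anal.} 38 (1999), 585--604.
\bibitem{CDD} M. Costabel, M. Dauge, R. Duduchava, Asymptotics without logarithmic terms for crack problems, \emph{Comm. Partial Differential Equations} 28 (2003), 869--926.
\bibitem{DMT} G. Dal Maso, R. Toader, A model for the quasi-static growth of brittle fractures: existence and approximation results, \emph{Arch. Ration. Mech. Anal.} 162 (2002), 101--135.
\bibitem{D} F. Deangelis, Solution of the Mumford--Shah conjecture, arXiv:2609.26732.
\bibitem{DDF} F. Deangelis, C. De Lellis, M. Focardi, A remark on the global minimality of the cracktip, arXiv:2610.33900.
\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci, Existence theorem for a minimum problem with free discontinuity set, \emph{Arch. Rational Mech. Anal.} 108 (1989), 195--218.
\bibitem{FM} G. A. Francfort, J.-J. Marigo, Revisiting brittle fracture as an energy minimization problem, \emph{J. Mech. Phys. Solids} 46 (1998), 1319--1342.
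\bibitem{GR} V. Girault, P.-A. Raviart, \emph{Finite element methods for Navier--Stokes equations}, Springer, 1986.
\bibitem{J} R. L. Jerrard, Lower bounds for generalized Ginzburg--Landau functionals, \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.
\bibitem{LLN} C. Labourie, A. Lemenant, M. Nahon, Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula, arXiv:2611.09562.
\bibitem{O} OpenAI, Interior regularity of planar Mumford--Shah minimizers, preprint, 2026, github.com/openai/math.
\bibitem{S} E. Sandier, Lower bounds for the energy of unit vector fields and applications, \emph{J. Funct. Anal.} 152 (1998), 379--403.
\end{thebibliography}
\end{document}
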